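# A short proof of the Assouad and lower spectrum formulae for Kleinian limit sets and Patterson–Sullivan measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Stuart computed the Assouad and lower spectra of the limit set and the Patterson–Sullivan measure of a geometrically finite Kleinian group. We give a short proof of all their formulae. The main step determines, up to uniform constants, the number of $r$-balls needed to cover any $R$-ball in the limit set. It requires no counting of horoballs and no prior knowledge of the box, Assouad or lower dimensions, which follow as corollaries.

## 1. Introduction

### Setting

Let $\Gamma$ be a non-elementary geometrically finite Kleinian group with parabolic elements, acting on the Poincaré ball $\mathbb D^{d+1}$, $d\ge1$. Let $L\subseteq\mathbb S^d$ be its limit set, $\delta$ its Poincaré exponent, and $\mu$ its Patterson–Sullivan probability measure. Let $P$ be the countable set of parabolic fixed points. Write $k(p)\ge1$ for the rank of $p\in P$, and $k_{\min},k_{\max}$ for the extreme ranks. Fix a standard family of horoballs $(H_p)_{p\in P}$: they are pairwise disjoint, do not contain $0$, and satisfy $gH_p=H_{gp}$ for $g\in\Gamma$.

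Put $B(x,s)=\{y\in L:|x-y|\le s\}$. Let $N_r(A)$ be the least number of Euclidean balls of radius $r$ needed to cover $A$. The symbols $\lesssim,\gtrsim,\approx$ denote inequalities up to positive multiplicative constants. Unless stated otherwise, these depend only on $\Gamma$, $\mu$ and the family of horoballs.

For $x\in L$ and $0<s\le1$, let $x_s$ be the point on the ray from $0$ to $x$ at hyperbolic distance $\log(1/s)$ from $0$. If $x_s\in H_p$, put
$$D(x,s)=\exp d_{\mathbb H}(x_s,\partial H_p),\qquad k(x,s)=k(p).$$
If $x_s$ lies in no horoball, put $D(x,s)=1$. The value of $k(x,s)$ is then irrelevant, and we take it to be $k_{\min}$.

Beyond elementary hyperbolic geometry, we use two classical results. The first is the inequality $2\delta>k_{\max}$ (see [Su]). The second is the global measure formula of Stratmann and Velani [SV, Theorem 2]:
$$\mu(B(x,s))\approx s^\delta D(x,s)^{k(x,s)-\delta}\qquad(x\in L,\ 0<s\le1).\tag{1}$$

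Fix $\theta\in(0,1)$ and let $R=r^\theta$. The *Assouad spectrum* $\dim_{\rm A}^\theta L$ is the infimum of those $a\ge0$ for which there is $C>0$ with $N_r(B(z,R))\le C(R/r)^a$ for all $z\in L$ and $0<r<1$. The *lower spectrum* $\dim_{\rm L}^\theta L$ is the supremum of those $a\geq0$ for which the reverse inequality holds with some $C>0$ [FY]. The spectra of $\mu$ are defined in the same way, with $\mu(B(z,R))/\mu(B(z,r))$ in place of $N_r(B(z,R))$. Allowing all $r<R<1$ gives the *Assouad* and *lower dimensions*.

The upper and lower *box dimensions* of $\mu$ are the upper and lower limits of $\log\inf_{z\in L}\mu(B(z,r))/\log r$ as $r\to0$. Only small scales matter in any of these definitions.

### The theorem

**Theorem 1** (Fraser–Stuart [FS1, Theorems 3.1 and 3.2]). *Let $\theta\in(0,1)$, $m=\min\{1,\theta/(1-\theta)\}$ and $\bar k=(k_{\min}+k_{\max})/2$. Then:*

**(a)** $\dim_{\rm A}^\theta L=\delta+m\max\{0,k_{\max}-\delta\}$ *and* $\dim_{\rm L}^\theta L=\delta-m\max\{0,\delta-k_{\min}\}$.

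**(b)** *The box dimension of $\mu$ exists and equals* $\max\{\delta,2\delta-k_{\min}\}$.

**(c)** *The spectra of $\mu$ are*
$$\dim_{\rm A}^\theta\mu=\begin{cases}\delta+m(k_{\max}-\delta),&\delta<k_{\min},\\ 2\delta-k_{\min}+m(k_{\min}+k_{\max}-2\delta),&k_{\min}\le\delta<\bar k,\\ 2\delta-k_{\min},&\delta\ge\bar k,\end{cases}$$
$$\dim_{\rm L}^\theta\mu=\begin{cases}\delta-m(\delta-k_{\min}),&\delta>k_{\max},\\ 2\delta-k_{\max}-m(2\delta-k_{\min}-k_{\max}),&\bar k<\delta\le k_{\max},\\ 2\delta-k_{\max},&\delta\le\bar k.\end{cases}$$

### Previous work

Stratmann–Urbański [SU] and Bishop–Jones [BJ] proved that $L$ has box dimension $\delta$. Fraser [F] found the Assouad and lower dimensions of $L$ and $\mu$.

The only earlier proof of Theorem 1 that I know is that of [FS1], also presented in [St]. It treats each of the four spectra in three ranges of $\delta$. Besides the two classical results above, it uses:

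- the box dimension theorem and the main theorems of [F];
- several estimates from inside the proofs in [F];
- a horoball counting estimate, combined with a decomposition of packings by cusp depth;
- parabolic lattices in $L$ and Bowditch's description of bounded parabolic points;
- a general lower bound for Assouad spectra.

### What is new

The proof below uses nothing in this list, and it treats all values of $\delta$ together. For the limit set, both spectra are read off from one estimate.

**Theorem 2.** *For all $z\in L$ and $0<r\le R\le1/10$,*
$$N_r(B(z,R))\approx F(z,R,r):=\Big(\frac Rr\Big)^{\delta}\min\Big\{D(z,R),\frac Rr\Big\}^{k(z,R)-\delta}.\tag{2}$$

This is stronger than Theorem 1(a): it is two-sided at every centre and every pair of small scales, with no loss in the exponent. To my knowledge it is new. The closest result I know is in [FS2], which counts the horoballs of size about $r$ based in $B(z,R)$, sharply when $r\lesssim R^2$.

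The idea is as follows. The measure $d\nu(x)=d\mu(x)/\mu(B(x,r))$ counts $r$-balls. Its density is comparable to $r^{-\delta}$ outside a family of *disjoint* balls about parabolic points, which we call caps. On a cap the density may be far from $r^{-\delta}$, but its *average* is still comparable to $r^{-\delta}$. So caps smaller than $B(z,R)$ have no effect, however many there are. If $B(z,R)$ meets a larger cap, only one horoball is involved and we can compute directly.

For the measure, both spectra are the extreme values of an affine function on a quadrilateral. One sequence of points realises all the relevant vertices.

Some ingredients are borrowed. Integrating $1/\mu(B(x,r))$ to count balls is a standard device. Balls comparable to our caps appear in the Dirichlet-type theorem of [SV] and in [FS2]. The depth inequalities and the test points $g^nq$ in Section 5 come from [F, FS1]. The invariant in (4) is, up to a constant, the square of Penner's lambda length [P].

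## 2. Horoballs

Let $h_p=\exp(-d_{\mathbb H}(0,H_p))<1$. By the usual formula for the Busemann function, the signed distance from $y$ to $\partial H_p$, taken positive inside $H_p$, is
$$\log\Big(h_p\frac{1-|y|^2}{|y-p|^2}\Big).$$
Let $D_p(x,s)$ be the exponential of this quantity at $y=x_s=\frac{1-s}{1+s}x$. Thus $D=\max\{1,\sup_pD_p\}$. Substitution gives
$$D_p(x,s)=\frac{h_p\,s}{s^2+(1-s^2)|x-p|^2/4}\approx\frac{h_p\,s}{\max\{s,|x-p|\}^2}.\tag{3}$$
For the comparison, note that the first denominator lies between the maximum and the sum of $s^2$ and $|x-p|^2/4$.

Every $g\in\Gamma$ satisfies $1-|gy|^2=|g'(y)|(1-|y|^2)$ and $|gy-gp|^2=|g'(y)||g'(p)||y-p|^2$. Since $g$ is an isometry taking $H_p$ to $H_{gp}$, it follows that $h_{gp}=|g'(p)|h_p$. Hence
$$\frac{|gp-gq|^2}{h_{gp}h_{gq}}=\frac{|p-q|^2}{h_ph_q}\qquad(p,q\in P).\tag{4}$$

We record three simple observations.

**(A)** *The functions $\log D_p(x,s)$ and $\log D(x,s)$ are $1$-Lipschitz in $\log s$, and $1\le D(x,s)\le1/s$.* Indeed, signed distances are $1$-Lipschitz and $D(x,1)=1$.

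**(B)** *Wherever $D_p\gtrsim1$, we may replace $(D,k)$ by $(D_p,k(p))$ in (1) and in $F$, at the cost of a bounded factor.* If $x_s\in H_p$, nothing changes. Otherwise $x_s$ is at bounded distance from $H_p$, so by disjointness it has bounded depth in every other horoball. Then $D\approx1\approx D_p$.

**(C)** *The measure $\mu$ is doubling, and $F(z,R,r)\approx F(z,R',r)$ if $R,R'\in[r,1]$ and $R\approx R'$.* Indeed, at two comparable radii, either $D=1$ at both, or (B) applies at both with the same $p$ and comparable values of $D_p$.

## 3. Proof of Theorem 2

Fix $r\le1/10$ and define a measure on $L$ by
$$\nu(E)=\int_E\frac{d\mu(x)}{\mu(B(x,r))}.$$

### Step 1: $\nu$ counts $r$-balls

By doubling, $\nu(B(y,s))\approx1$ for $y\in L$ and $r/2\le s\le2r$. Therefore
$$\nu(B(z,R))\lesssim N_r(B(z,R))\lesssim\nu(B(z,2R))\qquad(R\ge r).\tag{5}$$
The first inequality holds because the part of $L$ in any $r$-ball lies in some $B(y,2r)$ with $y\in L$. For the second, take a maximal set of points $y\in B(z,R)$ at mutual distances greater than $r$. The balls $B(y,r)$ cover $B(z,R)$, while the balls $B(y,r/2)$ are disjoint and lie in $B(z,2R)$.

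### Step 2: caps

Put $\sigma_p=\sqrt{h_pr}$. In this notation, (3) reads
$$D_p(x,s)\approx\frac sr\left(\frac{\sigma_p}{\max\{s,|x-p|\}}\right)^2.\tag{6}$$
If $h_p\ge2r$, call $U_p=B(p,\sigma_p)$ a *cap*. Its radius satisfies $r\le\sigma_p\le\min\{h_p,1/3\}$.

For $x\in U_p$, the equality in (3) gives $D_p(x,r)\ge h_p/(r+h_p/4)>1$, so $x_r\in H_p$. Hence the caps are pairwise disjoint.

If $x$ lies in no cap, then $\sigma_p\le\sqrt2\max\{r,|x-p|\}$ for every $p\in P$, so $D(x,r)\approx1$. By (1), $d\nu\approx r^{-\delta}d\mu$ outside the caps.

Now fix a cap $U_p$, and write $k=k(p)$ and $w(t)=(t^2/h_p)^{\delta-k}$. By (6), $D_p(x,s)\gtrsim1$ for $x\in B(p,3\sigma_p)$ and $r\le s\le3\sigma_p$. For such $x$ and $s$, formulae (1) and (3) together with (B) give
$$\mu(B(x,s))\approx s^k\,w(\max\{s,|x-p|\}).\tag{7}$$
For $x=p$ this holds for all $0<s\le3\sigma_p$, since $D_p(p,s)=h_p/s\ge1/3$.

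**Lemma 3.** *If $U_p$ is a cap and $r\le s\le3\sigma_p$, then $\nu(B(p,s))\approx(s/r)^{k}$.*

*Proof.* For $0<t\le3\sigma_p$, (7) gives
$$\mu(B(p,t))\approx t^kw(t)=h_p^{k-\delta}t^{2\delta-k}.$$
Since $2\delta>k_{\max}$, there is $c\in(0,1)$, independent of $p$, $r$ and $t$, such that the annulus $A_t=B(p,t)\setminus B(p,ct)$ carries at least half of this mass.

If $t\ge r$, then (7) also gives $\mu(B(x,r))\approx r^kw(t)$ for $x\in A_t$. Dividing, we get $\nu(A_t)\approx(t/r)^k$.

The ball $B(p,s)$ is the disjoint union of the annuli $A_{c^js}$ with $j\ge0$ and $c^js\ge r$, and a subset of $B(p,r)$. That subset has $\nu$-measure $\lesssim1$. As $k\ge1$, summing the geometric series proves the lemma. $\square$

Since $w(\sigma_p)=r^{\delta-k}$, the lemma and (7) give
$$\nu(U_p)\approx(\sigma_p/r)^k\approx r^{-\delta}\mu(U_p).$$
This is the same comparison that holds outside the caps. Adding over the disjoint caps, we obtain
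$$\nu(E)\approx r^{-\delta}\mu(E)\quad\text{for every Borel set }E\subseteq L\text{ that contains each cap it meets.}\tag{8}$$

### Step 3: an arbitrary ball

Let $z\in L$ and $r\le R\le1/5$. We claim that there is a Borel set $E$ with
$$B(z,R)\subseteq E\subseteq B(z,5R)\qquad\text{and}\qquad\nu(E)\approx F(z,R,r).\tag{9}$$

*Case 1: every cap $U_p$ meeting $B(z,R)$ has $\sigma_p\le R$.* Let $E$ be the union of $B(z,R)$ and these caps, so $E\subseteq B(z,3R)$. As the caps are disjoint, (8) applies. With doubling and (1), it gives
$$\nu(E)\approx r^{-\delta}\mu(B(z,R))\approx(R/r)^\delta D(z,R)^{k(z,R)-\delta}.$$
No cap of radius greater than $R$ contains $z$, so $\sigma_p\le\sqrt2\max\{R,|z-p|\}$ for every $p\in P$. By (6), $D(z,R)\lesssim R/r$. Hence the displayed quantity is comparable to $F(z,R,r)$.

*Case 2: some cap $U_p$ meeting $B(z,R)$ has $\sigma_p>R$.* Then $|z-p|\le2\sigma_p$ and $B(z,R)\subseteq B(p,3\sigma_p)$. By (6), $D_p(z,R)\gtrsim R/r$, so (B) gives $F(z,R,r)\approx(R/r)^{k(p)}$.

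If $|z-p|\le2R$, take $E=B(p,3R)$ and apply Lemma 3. Otherwise take $E=B(z,R)$. Every $x\in E$ then satisfies $R\le|x-p|\approx|z-p|$, so (7) gives $\mu(E)/\mu(B(x,r))\approx(R/r)^{k(p)}$. Thus $\nu(E)\approx(R/r)^{k(p)}$. This proves (9).

Finally, let $r\le R\le1/10$. By (5), (9) and (C),
$$N_r(B(z,R))\lesssim\nu(B(z,2R))\lesssim F(z,2R,r)\approx F(z,R,r).$$
If $R\ge5r$, the same facts give
$$N_r(B(z,R))\gtrsim\nu(B(z,R))\gtrsim F(z,R/5,r)\approx F(z,R,r).$$
If $R<5r$, then $F(z,R,r)\approx1$ and the lower bound is trivial. $\blacksquare$

## 4. Proof of Theorem 1(a) and (b)

From now on $R=r^\theta$ is small and $X=R/r$. Note that $X\to\infty$ as $r\to0$, and that
$$\min\{1/R,X\}=X^m.\tag{10}$$
Constants may now also depend on finitely many fixed parabolic points.

**(a)** By Theorem 2, (A) and (10),
$$N_r(B(z,R))\approx X^{\delta+u(k(z,R)-\delta)}\quad\text{for some }u\in[0,m].$$
So the exponent always lies between the two values claimed in (a). It remains to attain the exponents $\delta+m(k(p)-\delta)$ and $\delta$ at arbitrarily small scales.

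For the first, fix $p\in P$ and take $z=p$. Then $D(p,R)=h_p/R\approx1/R$ and $k(p,R)=k(p)$ for all $R\le h_p$.

For the second, take $z=q\in P$ and $R=h_q$, so that $D(z,R)=1$. The numbers $h_q$ are arbitrarily small, because the $H_q$ are infinitely many disjoint Euclidean balls inside the unit ball. $\blacksquare$

**(b)** By (1) and (A), for every $z\in L$,
$$\mu(B(z,r))\gtrsim r^\delta D(z,r)^{k_{\min}-\delta}\ge\min\{r^\delta,r^{2\delta-k_{\min}}\}.$$
A fixed $p$ of rank $k_{\min}$ has $\mu(B(p,r))\approx r^{2\delta-k_{\min}}$ for all small $r$. Also, (8) with $E=L$ says that the $\mu$-average of $1/\mu(B(z,r))$ is comparable to $r^{-\delta}$. So for each small $r$, some $z$ has $\mu(B(z,r))\lesssim r^\delta$. Hence
$$\inf_{z\in L}\mu(B(z,r))\approx r^{\max\{\delta,\,2\delta-k_{\min}\}}.\qquad\blacksquare$$

## 5. Proof of Theorem 1(c)

Write $M=\mu(B(z,R))/\mu(B(z,r))$. For ranks $k,k'$, define
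$$e_{k,k'}(u,v)=\delta+(k-\delta)u+(\delta-k')v$$
on the polygon
$$Q=\{(u,v):\ 0\le u\le m,\ v\ge0,\ u+v\le1\}.$$
Its vertices are $(0,0)$, $(m,0)$, $(m,1-m)$ and $(0,1)$. The middle two coincide when $\theta\ge1/2$.

### Every ratio comes from a point of $Q$

Let $k=k(z,R)$ and $k'=k(z,r)$. Define $u,v\ge0$ by $D(z,R)=X^u$ and $D(z,r)=X^v$. By (1),
$$M\approx X^{e_{k,k'}(u,v)}.\tag{11}$$

If $z_R$ and $z_r$ do not lie in a common horoball, then $D(z,s)=1$ for some $s\in[r,R]$. So $u+v\le1$ by (A).

If they do, then $k=k'$, and subtracting $\min\{u,v\}$ from both $u$ and $v$ leaves (11) unchanged. After this subtraction, $u+v=|u-v|\le1$ by (A).

In both cases $X^u\le\min\{1/R,X\}=X^m$. Thus (11) holds with $(u,v)\in Q$.

### The nonzero vertices occur for every pair of ranks

Let $k,k'$ be ranks of parabolic points. Choose distinct $p,q\in P$ with $k(p)=k$ and $k(q)=k'$. This is possible even when $k=k'$, since $\Gamma$-orbits in $L$ are infinite.

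Let $g\in\Gamma$ be a parabolic element fixing $p$. Put $z=g^nq$ and $\tau=|z-p|$. Then $z$ has rank $k'$, and $0<\tau\to0$ as $n\to\infty$. By (4), $h_z\approx\tau^2$, uniformly in $n$. So (3) gives
$$D_p(z,s)\approx\min\{1/s,\ s/\tau^2\},\qquad D_z(z,s)\approx\tau^2/s.$$
By (1) and (B),
$$\mu(B(z,s))\approx\begin{cases}s^\delta\min\{1/s,\ s/\tau^2\}^{k-\delta},&\tau^2\le s\le1,\\ s^\delta(\tau^2/s)^{k'-\delta},&0<s\le\tau^2.\end{cases}$$
Keeping $R=r^\theta$, we choose the scale in three ways and use (10) to read off $(u,v)$ in (11).

| Choice of scale | $M$ is comparable to | $(u,v)$ |
|---|---|---|
| $r=\tau^2$ | $X^\delta\min\{1/R,X\}^{k-\delta}$ | $(m,0)$ |
| $R=\tau$, when $\theta<1/2$ | $X^\delta(1/R)^{k-\delta}(RX)^{\delta-k'}$ | $(m,1-m)$ |
| $R=\tau^2$ | $X^\delta X^{\delta-k'}$ | $(0,1)$ |

Letting $n\to\infty$, each nonzero vertex occurs at arbitrarily small scales.

### Conclusion

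On $Q$, the function $e_{k,k'}$ is nondecreasing in $k$ and nonincreasing in $k'$. Its maximum is therefore attained with $(k,k')=(k_{\max},k_{\min})$, and its minimum with $(k,k')=(k_{\min},k_{\max})$. Being affine, it attains both at vertices.

The vertex $(0,0)$ is never needed. For the maximum, the coefficients $k-\delta$ and $\delta-k'$ have nonnegative sum, so one of $(m,0)$ and $(0,1)$ does at least as well. The same holds for the minimum, where the sum is nonpositive.

The values at the three nonzero vertices are
$$e_1=\delta+m(k-\delta),\qquad e_2=2\delta-k'+m(k+k'-2\delta),\qquad e_3=2\delta-k'.$$
We have proved that
$$\dim_{\rm A}^\theta\mu=\max\{e_1,e_2,e_3\}\quad\text{with }(k,k')=(k_{\max},k_{\min}),$$
$$\dim_{\rm L}^\theta\mu=\min\{e_1,e_2,e_3\}\quad\text{with }(k,k')=(k_{\min},k_{\max}).$$
Since $e_2-e_1=(1-m)(\delta-k')$ and $e_3-e_2=2m(\delta-\bar k)$, these are exactly the formulae in (c). $\blacksquare$

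## 6. The earlier dimension theorems

Taking $R=2$ in (5) and $E=L$ in (8) gives $N_r(L)\approx r^{-\delta}$. This recovers the box dimension theorem of [SU, BJ] for these groups.

If the scales $r<R$ are unrelated, the uniform bounds in Sections 4 and 5 hold with $m=1$. They are attained by the examples with $\theta=1/2$. This recovers the main theorems of [F]:
$$\dim_{\rm A}L=\max\{\delta,k_{\max}\},\qquad\dim_{\rm L}L=\min\{\delta,k_{\min}\},$$
$$\dim_{\rm A}\mu=\max\{k_{\max},2\delta-k_{\min}\},\qquad\dim_{\rm L}\mu=\min\{k_{\min},2\delta-k_{\max}\}.$$

## References

[BJ] C. J. Bishop and P. W. Jones, *Hausdorff dimension and Kleinian groups*, Acta Math. 179 (1997), 1–39.

[F] J. M. Fraser, *Regularity of Kleinian limit sets and Patterson–Sullivan measures*, Trans. Amer. Math. Soc. 372 (2019), 4977–5009.

[FS1] J. M. Fraser and L. Stuart, *The Assouad spectrum of Kleinian limit sets and Patterson–Sullivan measure*, Geom. Dedicata 217 (2023); arXiv:2203.04931.

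[FS2] J. M. Fraser and L. Stuart, *Refined horoball counting and conformal measure for Kleinian group actions*, Ann. Fenn. Math. 48 (2023), 325–344.

[FY] J. M. Fraser and H. Yu, *New dimension spectra: finer information on scaling and homogeneity*, Adv. Math. 329 (2018), 273–328.

[P] R. C. Penner, *The decorated Teichmüller space of punctured surfaces*, Comm. Math. Phys. 113 (1987), 299–339.

[St] L. Stuart, *Limit sets, Julia sets and Sullivan's dictionary: a dimension theoretic analysis*, PhD thesis, University of St Andrews, 2023.

[SU] B. Stratmann and M. Urbański, *The box-counting dimension for geometrically finite Kleinian groups*, Fund. Math. 149 (1996), 83–93.

[SV] B. Stratmann and S. L. Velani, *The Patterson measure for geometrically finite groups with parabolic elements, new and old*, Proc. London Math. Soc. (3) 71 (1995), 197–220.

[Su] D. Sullivan, *Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups*, Acta Math. 153 (1984), 259–277.
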